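\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\SM}{\mathsf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\hri}{\hookrightarrow}
\newcommand{\fastf}{\mathscr{F}}

\title{Sharp bounds for controlled bad sequences\\ over finite sets of $\mathbb{N}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give sharp bounds on the length of controlled bad sequences for the majoring and minoring orderings of finite subsets of $\nn^d$. If the control function satisfies $g(x)\ge 3dx$, each of the two length functions eventually lies between two consecutive values of an explicit fast-growing function. For the minoring ordering this function has index $\omega^{d-1}+\omega^{d-2}\binom{d}{d-1}+\dots+\binom d1$, and this is the correct index for every control function. This closes the gap left by Balasubramanian (LICS 2020).

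We also compute the maximal order type and the fast-growing level for arbitrary nestings of the two powerset constructions, and we derive bounds for sequences and antichains of monomial ideals.
\end{abstract}

\section{Introduction}

A sequence $x_0,x_1,\dots$ in a quasi-order is \emph{bad} if $x_i\nleq x_j$ whenever $i<j$. A well-quasi-order (wqo) has no infinite bad sequence, and many algorithms in verification and computer algebra terminate for this reason. To bound their running time, one puts a norm on the wqo $A$ and considers only \emph{$(g,n)$-controlled} sequences, in which $x_t$ has norm at most $g^t(n)$. The \emph{length function} $L_{A,g}(n)$ is the greatest length of such a bad sequence.

The finite subsets of $\nn^d$ carry two standard wqos, the majoring (Hoare) ordering $\HH(\nn^d)$ and the minoring (Smyth) ordering $\SM(\nn^d)$. Improving on \cite{AFS}, Balasubramanian \cite{Bal} placed the length function of the first at level $\omega^{d-1}$ of the fast-growing hierarchy. He placed the second between the levels $\omega^{d-1}$ and $\omega^{d-1}\cdot2^d$, and raised the problem of closing this gap.

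\medskip
\textbf{Our contributions:} Throughout the paper $d\ge2$, the fast-growing hierarchy $(F_\gamma)$ starts from $F_0=g$, and
\[
\beta_d:=\omega^{d-1}\binom dd+\omega^{d-2}\binom d{d-1}+\dots+\omega^0\binom d1 .
\]
We determine the index of the relevant fast-growing function and also its argument.

\begin{theorem}\label{thm:main}
There is a number $n_d$ such that, for all $n\ge n_d$ and every control function $g$ with $g(x)\ge3dx$,
\begin{align*}
F_{\omega^{d-1}}(dn-1)&<L_{\HH(\nn^d),g}(n)<F_{\omega^{d-1}}(dn),\\
F_{\beta_d}(d\,g(n)-1)&<L_{\SM(\nn^d),g}(n)<F_{\beta_d}(d\,g(n)).
\end{align*}
\end{theorem}

This combines Theorems \ref{thm:lowmaj}, \ref{thm:uppmaj}, \ref{thm:lowmin} and \ref{thm:uppmin}. We prove three further results.
\begin{itemize}
\item For arbitrary control functions, including the successor, the majoring bounds hold with arguments $dn\pm O(1)$. The minoring upper bound is unchanged, and the lower bound holds with argument $d\,g(n)-\lceil\log_2g(n)\rceil$. This loss cannot be reduced to a constant (Proposition \ref{prop:succ}).
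\item For every wqo built from $\nn$ and finite sets by sums, products and arbitrarily nested powersets of both kinds, we compute the maximal order type. Whenever it is at least $\omega^\omega$, its leading exponent is the exact level of the length function (Section \ref{sec:class}).
\item The exact level of Maclagan's theorem on monomial ideals in $d$ variables is $\beta_d$, both for bad sequences and for antichains (Section \ref{sec:app}).
\end{itemize}

\textbf{Related work:} The ordinal $\beta_d$ is due to Altman and Weiermann \cite{AW}. Answering a question of Aschenbrenner and Pong \cite{AP}, they showed that the downward closed subsets of $\nn^d$ have maximal order type $\omega^{\beta_d}+1$. For $d=2$ they built bad sequences at level $\omega+2$ with quadratically growing norms, and they stated that they expect an analogue in higher dimensions. Pelupessy \cite{Pel} reached every level below $\omega^{d-1}$ with the successor as control. The upper bound proof in \cite[Section 6]{Bal} passes through $\omega^{\beta_d}$ before rounding it up, so an upper bound at level $\beta_d$, with a larger argument and base function, is implicit there.

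Ordinal invariants of nested majoring powersets are studied in \cite{AHL}, which does not treat the minoring ordering. Length function theorems for nested multisets appear in \cite{BS}.

\medskip
\textbf{Our techniques:} We first prove bounds that have the right index but lose a polynomial or primitive recursive amount in the argument. We then treat the first one or two elements of a sequence exactly and apply these bounds to the rest, where the loss is negligible.

The upper bounds use derivatives in the manner of \cite{SS,Bal}. The lower bounds use a version of Friedman's slowing-down technique (see \cite{Sim}), which lets us apply polynomial reflections without changing $g$. They also use an encoding of ordinals that makes the shifting argument of \cite{AW} quantitative and carries it through nested powersets. We pass between the two orderings by a norm-preserving form of the usual decomposition into ideals \cite{GHK}.

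\medskip
\textit{Outline of the paper:} Section \ref{sec:prelim} fixes notation. Sections \ref{sec:lowmaj} and \ref{sec:uppmaj} treat the majoring ordering, and Sections \ref{sec:lowmin} and \ref{sec:uppmin} the minoring ordering. Section \ref{sec:class} classifies nested powersets and Section \ref{sec:app} gives the applications. Three technical proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

A \emph{normed wqo} (nwqo) is a wqo with a norm into $\nn$ that takes each value finitely often. A \emph{control function} is a strictly increasing $g:\nn\to\nn$ with $g(x)>x$. We often use that a strictly increasing $f$ satisfies $f(x+s)\ge f(x)+s$. The \emph{residual} of $A$ at $x$ is $A/x:=\{y:x\nleq y\}$. The \emph{maximal order type} of $A$ is the rank of its tree of bad sequences. Constants, and the thresholds implicit in ``for large $n$'', never depend on $g$. Logarithms are to base $2$.

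\subsection*{Constructing normed wqos}

Disjoint sums $A+B$ and products $A\times B$ carry the usual orderings. Both $\HH(A)$ and $\SM(A)$ consist of the finite subsets of $A$, with
\begin{align*}
X\le Y\text{ in }\HH(A)&\iff\forall x\in X\ \exists y\in Y:\ x\le y,\\
X\le Y\text{ in }\SM(A)&\iff\forall y\in Y\ \exists x\in X:\ x\le y.
\end{align*}
A \emph{powerset nwqo} is an expression built with $+,\times,\HH,\SM$ from the one-point order $\one$ and the chains $\omega+j$. Here $\omega+j$ is $\nn$ followed by $j\ge0$ further points. (These are wqos by Lemma \ref{lem:dual} and Higman's lemma.) The \emph{depth} of an expression is the nesting depth of $\HH$ and $\SM$, and its \emph{size} is its number of symbols.

We use two norms. The norm $\|x\|$ is the largest natural number occurring in $x$, or $0$ if there is none. The norm $|x|$, which is the one in \cite{Bal}, is the maximum of $\|x\|$ and the cardinalities of all sets occurring in $x$. For a fixed expression, $|x|$ is bounded by an elementary function of $\|x\|$, and by a polynomial if the depth is at most $1$.

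We write $L_{A,g}$ and $L^*_{A,g}$ for the length functions under $|\cdot|$ and $\|\cdot\|$ respectively, so $L_{A,g}\le L^*_{A,g}$. In Sections \ref{sec:lowmaj}--\ref{sec:uppmin} we bound $L$ from below and $L^*$ from above. Hence Theorem \ref{thm:main} holds for both norms.

\subsection*{Reflections}

A \emph{reflection} is a map $r$ such that $r(x)\le r(y)$ implies $x\le y$. It preserves bad sequences and antichains. We write $A\hri B$ if there is a reflection with $\|r(x)\|\le\|x\|$; then $L^*_{A,g}\le L^*_{B,g}$.

Applied elementwise, reflections lift through $+,\times,\HH$ and $\SM$. For subsets $B_1,\dots,B_k$ of an nwqo we have $\bigcup_iB_i\hri\sum_iB_i$. The map $X\mapsto(X\cap B_i)_i$ gives $\HH(\bigcup_iB_i)\hri\prod_i\HH(B_i)$.

\subsection*{Ordinals and subrecursive hierarchies}

All ordinals are below $\varepsilon_0$ and are identified with their sets of predecessors. The natural sum is written $\oplus$. For $\gamma\ge1$, define $\gamma^-$ by $1+\gamma^-=\gamma$. Thus $\gamma^-=\gamma-1$ for finite $\gamma$, and $\gamma^-=\gamma$ otherwise.

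Let $\alpha=\omega^{\alpha_1}+\dots+\omega^{\alpha_l}$ with $\alpha_1\ge\dots\ge\alpha_l$. We put $W\alpha:=\max(l,W\alpha_1,\dots,W\alpha_l)$. The usual norm $N\alpha\le W\alpha$ is defined in the same way, with $l$ replaced by the largest multiplicity of an exponent. A reflection $\rho$ from an ordinal is \emph{polynomial} if the norm of $\rho(\xi)$ is bounded by a polynomial in $W\xi$.

Fundamental sequences are given by
\[
(\alpha+1)[x]=\alpha,\qquad(\alpha+\omega^{\gamma+1})[x]=\alpha+\omega^\gamma(x+1),\qquad(\alpha+\omega^\lambda)[x]=\alpha+\omega^{\lambda[x]},
\]
where $\lambda$ denotes a limit. Inspection of normal forms gives $W(\alpha[x])\le W\alpha+x$ and $W(\alpha+\alpha')\le W\alpha+W\alpha'$, as well as
\begin{equation}\label{eq:div}
\max(W\xi,W\zeta)\le W(\omega^\eta\xi+\zeta)\le W\xi+W\zeta+W\eta\qquad(\zeta<\omega^\eta).
\end{equation}
The Hardy, Cicho\'n and fast-growing hierarchies are defined by
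\begin{align*}
g^0(x)&=x,&g^{\alpha+1}(x)&=g^\alpha(g(x)),&g^\lambda(x)&=g^{\lambda[x]}(x),\\
g_0(x)&=0,&g_{\alpha+1}(x)&=1+g_\alpha(g(x)),&g_\lambda(x)&=g_{\lambda[x]}(x),\\
F_{g,0}(x)&=g(x),&F_{g,\gamma+1}(x)&=F_{g,\gamma}^{x+1}(x),&F_{g,\lambda}(x)&=F_{g,\lambda[x]}(x).
\end{align*}
We abbreviate $F_{g,\gamma}$ to $F_\gamma$. The following facts are standard \cite{CT,SS,Ord}; part (c) is \cite[Theorem 3.3]{Ord}.

\begin{prop}\label{prop:hier}
Let $g$ be a control function.
\begin{enumerate}
\item[(a)] Each $g^\alpha$ is strictly increasing and $g^\alpha(x)\ge x+g_\alpha(x)$. Also $g^{\omega^\gamma r}=F_\gamma^r$ and $F_\gamma\ge F_{\suc,\gamma}$.
\item[(b)] If $\gamma<\gamma'$ and $x\ge\max(1,N\gamma)$, then $F_\gamma(x)\le F_{\gamma'}(x)$. If $x\le y$, then $F_{\lambda[x]}(y)\le F_\lambda(y)$.
\item[(c)] If $x\ge N\alpha$, the longest descending sequence $\alpha_0>\alpha_1>\cdots$ below $\alpha$ with $N\alpha_t\le g^t(x)$ has length $g_\alpha(x)$.
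\end{enumerate}
\end{prop}

In particular,
\begin{equation}\label{eq:step}
g^\alpha(x)\le g^{\alpha[x]}(y)\qquad\text{if }\alpha>0\text{ and }y\ge g(x).
\end{equation}
The next lemma is a variant of the change-of-base estimates in \cite{SS,Beyond}. Note that $c+\gamma=\gamma$ when $\gamma$ is infinite.

\begin{lemma}[See Appendix \ref{app:base}]\label{lem:base}
(a) Any fixed composition of $g$, functions $F_j$ with $j<\omega$, and primitive recursive functions is bounded on positive arguments by some $F_c$ with $c<\omega$.

(b) If a control function $h$ satisfies $h\le F_c$ on positive arguments, then $F_{h,\gamma}(x)+c\le F_{c+\gamma}(x+c)$ for all $\gamma$ and all $x\ge1$.
\end{lemma}

\section{Lower bound for majoring ordering}\label{sec:lowmaj}

We begin by showing that a polynomial reflection yields long bad sequences for every control function.

\begin{lemma}\label{lem:slow}
Let $a,w\ge1$ be integers, let $k=8a^2$, and let $(A,|\cdot|)$ be any nwqo. Suppose that $\rho:\omega^k(\alpha+1)\to A$ is a reflection with $|\rho(\xi)|\le(W\xi+w)^a$. Then
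\[
L_{A,g}(b)\ge g^\alpha(b)^{4a}\qquad\text{for all }b\ge(W\alpha+w+2k+2)^{2a}.
\]
\end{lemma}

\begin{proof}
We build a descending sequence of ordinals in blocks. Put $\alpha_0=\alpha$, $b_0=b$ and $u_t=\lfloor b_t^{1/(2a)}\rfloor$. Block $t$ lists in decreasing order all $\omega^k\alpha_t+\delta$ such that $\delta<\omega^k$ has coefficients at most $u_t$. Its length is $l_t=(u_t+1)^k\ge b_t^{4a}$. If $\alpha_t>0$, we continue with $\alpha_{t+1}=\alpha_t[b_t]$ and $b_{t+1}=g^{l_t}(b_t)$. Thus $b_t$ is the norm allowed at the start of block $t$.

We have $u_t\ge\max(W\alpha_t,w,2k+2)$ for all $t$. This holds for $t=0$, and it is preserved because $u_{t+1}\ge b_t^2\ge u_t+b_t$. By \eqref{eq:div}, every $\xi$ in block $t$ satisfies $W\xi+w\le(k+2)u_t+k\le u_t^2$, so $|\rho(\xi)|\le b_t$. The image of the whole sequence is therefore bad and $(g,b)$-controlled.

The last block $T$ has $\alpha_T=0$. By \eqref{eq:step} we get $b_T\ge g^\alpha(b)$, so this block alone is long enough.
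\end{proof}

\begin{corollary}\label{cor:slow}
If $\gamma\ge\omega$ and there is a polynomial reflection from $\omega^\gamma$ to an nwqo $A$, then there is a polynomial $P(y)=(y+c)^{2a}$ such that $L_{A,g}(P(y))\ge P(F_\gamma(y))$ for all $g$ and $y$. One $P$ can be chosen to serve finitely many such reflections.
\end{corollary}

\begin{proof}
Choose $a,w,k$ as in Lemma \ref{lem:slow}, and any $c\ge W(\omega^\gamma)+w+2k+2$. Let $\alpha=\omega^\gamma[y]$. Since $\omega^k(\alpha+1)\le\omega^{k+\gamma}=\omega^\gamma$, the lemma applies with $b=P(y)$. Finally, $g^\alpha(b)\ge g^\alpha(y)+c=F_\gamma(y)+c$.
\end{proof}

Let $\mathbf n=(n,\dots,n)\in\nn^d$. The next encoding spreads the one of \cite[Lemma 3.1]{Bal}, credited there to Abriola, Schmitz and Schnoebelen, over the $dn$ hyperplanes that cover $\nn^d/\mathbf n$.

\begin{lemma}\label{lem:planes}
There is a reflection $\rho_n:\omega^{\omega^{d-2}dn}\to\HH(\nn^d)/\{\mathbf n\}$ with the following property. If $\xi$ has the exponents $\alpha_1\ge\dots\ge\alpha_l$, where $\alpha_i=\omega^{d-2}h_i+\omega^{d-3}c_{i,1}+\dots+c_{i,d-2}$, then
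\[
|\rho_n(\xi)|\le n+\max\bigl(l,\max_{i,j}c_{i,j}\bigr)\le n+W\xi .
\]
\end{lemma}

\begin{proof}
Write $h_i=n(a-1)+v$ with $1\le a\le d$ and $0\le v<n$. Let $x_i$ have the entry $v$ in position $a$, and the entries $n+c_{i,1},\dots,n+c_{i,d-2},n+i$ in the other positions. Put $\rho_n(\xi)=\{x_1,\dots,x_l\}$. The norm bound is clear.

Each point has exactly one entry below $n$. So $x_i\le x'_j$ forces these entries into the same position, and hence forces $\alpha_i\le\alpha'_j$ and $i\le j$. If $\xi>\xi'$, let $i$ be the first place where their lists of exponents differ. Then $\alpha_i>\alpha'_j$ for all $j\ge i$, so $x_i$ lies below no point of $\rho_n(\xi')$.
\end{proof}

\begin{theorem}\label{thm:lowmaj}
For large $n$ and every $g$, we have $L_{\HH(\nn^d),g}(n)\ge F_{\omega^{d-1}}(dn-13)$. If $g(x)\ge3dx$, then $L_{\HH(\nn^d),g}(n)>F_{\omega^{d-1}}(dn-1)$.
\end{theorem}

\begin{proof}
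In both cases we take $\{\mathbf n\}$, followed by the image under $\rho_n$ of a descending sequence of ordinals.

\emph{Arbitrary $g$.} Write $\nu_h=\omega^{\omega^{d-2}h}$. Start with $\nu_{dn-1},\nu_{dn-2},\nu_{dn-3}$, whose images have norm at most $n+1$. Continue with all $\nu_{dn-4}+\nu_{h_1}+\nu_{h_2}+\nu_{h_3}$ for $dn-4>h_1>h_2>h_3$, whose images have norm at most $n+4$. The norm now allowed is some $b\ge\binom{dn-4}3$.

Let $\gamma=\omega^{d-2}(dn-12)$ and $\alpha=\omega^\gamma[dn-13]$. Then $\omega^8(\alpha+1)\le\nu_{dn-4}$ and $W\alpha=O(n)$. For large $n$, Lemma \ref{lem:slow} with $a=1$ and $w=n$ supplies at least $g^\alpha(dn-13)=F_{\omega^{d-1}}(dn-13)$ further elements.

\emph{The case $g(x)\ge3dx$.} Put $\alpha_0=\omega^{\omega^{d-2}dn}$, $x_t=g^t(dn-1)$ and $\alpha_{t+1}=\alpha_t[x_t]$, until $\alpha_T=0$. By \eqref{eq:step}, $x_T\ge g^{\alpha_0}(x_0)=F_{\omega^{d-1}}(dn-1)$. We use the ordinals
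\[
\omega+\alpha_1+1,\quad\omega+\alpha_1,\ \omega+\alpha_2,\ \dots,\ \omega+\alpha_T,\quad x_T,\ x_T-1,\ \dots,\ 0 .
\]
The first image has norm at most $n+2dn+1\le g(n)$. Since $x_{t+1}\ge6x_t$, we have $W\alpha_t\le dn+2x_{t-1}$. So the image of $\omega+\alpha_t$, which has position $t+1$, has norm at most $4x_{t-1}\le x_t\le g^{t+1}(n)$. The remaining images have norm at most $n+x_T\le g^{T+2}(n)$. The sequence is thus controlled, and it is longer than $x_T$.
\end{proof}

\section{Upper bound for majoring ordering}\label{sec:uppmaj}

A \emph{simple} nwqo is a finite product in which each factor is $\nn$ or $\HH(M)$, where $M$ is simple and is not the empty product $\one$. Its \emph{degree} is given by
\[
\deg\one=0,\quad\deg\nn=1,\quad\deg\HH(M)=\omega^{(\deg M)^-},\quad\deg(M\times M')=\deg M\oplus\deg M'.
\]
For a finite sum $A=\sum_iM_i$ of simple nwqos, put $o(A)=\bigoplus_i\omega^{\deg M_i}$. Note that $W(o(A))$ is at most the size of $A$.

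\begin{lemma}[See Appendix \ref{app:der}]\label{lem:der}
For every $\ell$ there is a strictly increasing elementary function $E$ with the following property. Let $A$ be a sum of simple nwqos, of depth at most $\ell$ and size at most $z$, and let $x\in A$ with $\|x\|\le z$. Then $A/x\hri A'$ for a sum $A'$ of simple nwqos, of depth at most $\ell$ and size at most $E(z)$, with $o(A')<o(A)$.
\end{lemma}

\begin{prop}\label{prop:upper}
For every $\ell$ there is a constant $c$ with the following property. Let $A$ be a sum of simple nwqos of depth at most $\ell$ with $o(A)\le\omega^\gamma r$, where $1\le r<\omega$. If $z$ bounds $n$, $r$, $W\gamma$ and the size of $A$, then
\[
L^*_{A,g}(n)\le F^r_{c+\gamma}(F_c(z)).
\]
\end{prop}

\begin{proof}
Let $h=E\circ g$ and take a controlled bad sequence of length $l$. Apply Lemma \ref{lem:der} to its first element, map the other elements through the resulting reflection, and repeat. This gives $A=A_0,A_1,\dots,A_l$ with $o(A_t)$ strictly decreasing. By induction, $h^t(z)$ bounds both $g^t(n)$ and the size of $A_t$.

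Proposition \ref{prop:hier}(c), applied to $o(A_1)>\dots>o(A_l)$, yields $l\le h_{\omega^\gamma r}(h(z))\le F^r_{h,\gamma}(h(z))$. By Lemma \ref{lem:base} this is at most $F^r_{c+\gamma}(h(z)+c)$ for some $c$. Enlarging $c$ by Lemma \ref{lem:base}(a) gives the claim.
\end{proof}

\begin{theorem}\label{thm:uppmaj}
If $d\ge3$ or $g(x)\ge6x$, then $L^*_{\HH(\nn^d),g}(n)<F_{\omega^{d-1}}(dn)$ for large $n$. For $d=2$ and every $g$, we have $L^*_{\HH(\nn^2),g}(n)<F_\omega(2n+O(1))$.
\end{theorem}

\begin{proof}
Let $X_0,X_1,\dots$ be a controlled bad sequence of length $l$. Since $X_0\le\{\mathbf n\}$, all later sets lie in the union of the $dn$ hyperplanes $x_i=v$ with $v<n$. They therefore reflect into $\HH(\nn^{d-1})^{dn}$, which is simple of degree $\gamma=\omega^{d-2}dn$ and has size $O(n)$. Proposition \ref{prop:upper} with $z=O(g(n))$ and Lemma \ref{lem:base}(a) give $l<F_{c+\gamma}(F_c(n))$ for a constant $c$.

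If $d\ge3$, then for large $n$
\[
l<F_\gamma(F_\gamma(dn))\le F_{\gamma+1}(dn)\le F_{\omega^{d-1}}(dn).
\]
If $d=2$, then $l<F_{c+2n+1}(2n+c)=F_\omega(2n+c)$.

It remains to treat $d=2$ with $g(x)\ge6x$. A residual of $\HH(\nn)$ at a set of norm at most $z$ has at most $z+1$ equivalence classes. So such a residual of $\HH(\nn)^j$ reflects into $j(z+1)$ copies of $\HH(\nn)^{j-1}$. Using this rule in place of Lemma \ref{lem:der}, the sets $X_1,\dots,X_{l-1}$ give ordinals $\omega^{2n}>\alpha_1>\dots>\alpha_{l-1}$ with
\[
N\alpha_t\le\sum_{s=1}^t2n(g^s(n)+1)\le8n\,g^t(n)\le g^{t+n}(n)=g^{t-1}(F_1(n)).
\]
By Proposition \ref{prop:hier},
\[
l\le1+g_{\omega^{2n}}(F_1(n))\le F_{2n}(F_1(n))<F_{2n+1}(2n)=F_\omega(2n).\qedhere
\]
\end{proof}

\section{Lower bound for minoring ordering}\label{sec:lowmin}

\subsection*{From minoring to majoring}

Given a powerset nwqo $A$, form $\hat A$ by inserting a new point $\infty$ directly above $\nn$ in each of its chains. Then $A$ is an induced suborder of $\hat A$.

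\begin{lemma}\label{lem:dual}
The following maps $\SM(A)\to\HH(\hat A)$ and $\HH(\hat A)\to\SM(A)$ are reflections:
\begin{align*}
X&\mapsto X^*:=\{z\in\hat A:\|z\|\le\|X\|,\ x\nleq z\text{ for all }x\in X\},\\
Z&\mapsto Z_*:=\{x\in A:\|x\|\le\|Z\|+1,\ x\nleq z\text{ for all }z\in Z\}.
\end{align*}
\end{lemma}

\begin{proof}
Let $u_n$ replace every natural entry larger than $n$ by $\infty$. Let $l_n$ replace these entries, and also $\infty$, by $n+1$. By induction on the expression, both maps are monotone on $\hat A$ and $l_nz\le z\le u_nz$. Moreover $l_nu_n=l_n$ and $u_nl_n=u_n$.

Suppose that $X\nleq Y$, so that some $y\in Y$ lies above no member of $X$. Let $n=\|X\|$. If $x\le u_ny$ for some $x\in X$, then $x=l_nx\le l_ny\le y$, which is false. Hence $u_ny\in X^*$. As $u_ny\ge y$, it lies below no member of $Y^*$.

Suppose that $Z\nleq V$, so that some $z\in Z$ lies below no member of $V$. Let $n=\|V\|$. If $l_nz\le v$ for some $v\in V$, then $z\le u_nl_nz\le u_nv=v$, which is false. Hence $l_nz\in V_*$. As $l_nz\le z$, it lies above no member of $Z_*$.
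\end{proof}

Form $A^\sharp$ from $A$ by lengthening each chain by the number of symbols $\SM$ that enclose it, and then replacing every $\SM$ by $\HH$. Repeated use of Lemma \ref{lem:dual} gives $A\hri A^\sharp$. It also gives a reflection $A^\sharp\to A$ that increases $\|\cdot\|$ by at most a constant.

\subsection*{Cells}

\begin{definition}\label{def:cells}
For an expression $A$ without $\SM$, we define a finite poset $Q(A)$ of \emph{cells}, a map $\pi:A\to Q(A)$, and an ordinal \emph{degree} $\gamma(q)$ for each cell.
\begin{itemize}
\item The order $\one$ has one cell, of degree $0$. The cells of $\omega+j$ form a chain: first $\nn$, of degree $1$, and then the $j$ further points, of degree $0$.
\item $Q(A+B)$ is the disjoint sum of $Q(A)$ and $Q(B)$. $Q(A\times B)$ is their product, with $\gamma(p,q)=\gamma(p)\oplus\gamma(q)$. In both cases $\pi$ acts componentwise.
\item Let $Q_0$ be the poset of cells of $A$ of degree $0$. The cells of $\HH(A)$ are the downward closed subsets $D$ of $Q_0$, ordered by inclusion, and
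\[
\pi(X)=\{q\in Q_0:q\le\pi(x)\text{ for some }x\in X\}.
\]
Let $U(D)$ be the set of cells of $A$ of positive degree that lie below no member of $D$. Then $\gamma(D)=\gamma_{U(D)}$, where $\gamma_U:=\bigoplus_{q\in U}\omega^{\gamma(q)^-}$.
\end{itemize}
We write $C_q=\pi^{-1}(q)$ and $C_U=\bigcup_{q\in U}C_q$. The degree of an element is the degree of its cell.
\end{definition}

\begin{example}\label{ex:cells}
We have $\SM(\nn^d)^\sharp=\HH((\omega+1)^d)$. A cell of $(\omega+1)^d$ is determined by the set $I$ of finite coordinates, and has degree $|I|$. So $\HH((\omega+1)^d)$ has two cells, of degrees $\bigoplus_{I\ne\emptyset}\omega^{|I|-1}=\beta_d$ and $0$.
\end{example}

\begin{lemma}\label{lem:cells}
(a) The map $\pi$ is monotone and onto, and $p\le q$ implies $\gamma(p)\ge\gamma(q)$.

(b) If $\pi(x)\le\pi(y)$ and $y$ has degree $0$, then $x\le y$.

(c) For every cell $q$ we have $C_q\hri M_q$ for a simple nwqo $M_q$ of degree $\gamma(q)$.
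\end{lemma}

\begin{proof}
We use induction on the expression. Only the case $\HH(A)$ needs an argument. A set with one element from each cell in $D$ is mapped to $D$, and the rest of (a) is immediate.

Suppose that $\pi(X)\subseteq\pi(Y)=D$, and let $x\in X\setminus C_{U(D)}$. Then $\pi(x)\le q\le\pi(y)$ for some $q\in D$ and $y\in Y$. By (a) for $A$, the element $y$ has degree $0$, and so $x\le y$ by (b) for $A$.

If $\gamma(D)=0$, then $U(D)=\emptyset$, and this proves (b). In general it shows that $X\mapsto X\cap C_{U(D)}$ is a reflection on $C_D$. Hence $C_D\hri\prod_{q\in U(D)}\HH(M_q)$, which proves (c).
\end{proof}

The next lemma is a converse to part (c).

\begin{lemma}[See Appendix \ref{app:codes}]\label{lem:codes}
Let $A$ be an expression without $\SM$. With respect to $\|\cdot\|$, there are polynomial reflections
\begin{enumerate}
\item[(a)] $\omega^{\gamma(q)}\to C_q$ for every cell $q$;
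\item[(b)] $\omega^{\gamma_U}\to\HH(C_U)$ for every nonempty set $U$ of cells of positive degree.
\end{enumerate}
\end{lemma}

\subsection*{Long bad sequences}

\begin{theorem}\label{thm:lowmin}
Let $n$ be large and put $m=g(n)$. Then
\[
L_{\SM(\nn^d),g}(n)>\begin{cases}
F_{\beta_d}(dm-\lceil\log m\rceil)&\text{for every }g,\\
F_{\beta_d}(dm-2)&\text{if }g(x)\ge2x,\\
F_{\beta_d}(dm-1)&\text{if }g(x)\ge4x.
\end{cases}
\]
\end{theorem}

\begin{proof}
Write $\beta_d=\lambda+d$, where $\lambda\ge\omega$ is a limit. For nonempty $X$, let $\mu(X)\in\nn^d$ be the coordinatewise minimum of $X$. Note that $X\le Y$ implies $\mu(X)\le\mu(Y)$. For $0\le k\le d$, put
\[
B_k:=\{X\ne\emptyset:\mu(X)_i=0\text{ for all }i>k\},\qquad\ell_k:=L_{B_k,g}.
\]
Any bad sequence in $B_d$ can be prefixed with $\emptyset$, so $L_{\SM(\nn^d),g}(n)>\ell_d(m)$. We bound $\ell_k(m)$, for any large $m$, in three steps.

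\subsubsection*{First step: a coarse bound}
Let $U$ consist of all cells $I\ne\emptyset$ of $(\omega+1)^d$ except the singletons $\{i\}$ with $i>k$. Then $\gamma_U=\lambda+k$.

Let $Z\in\HH(C_U)$. The point with all entries $\|Z\|+1$ lies in $Z_*$. It still does so after one entry $i>k$ is changed to $0$, because every member of $Z$ has a finite coordinate other than $i$. Hence $Z_*\in B_k$. Also $|Z_*|\le(\|Z\|+2)^d$.

Lemmas \ref{lem:codes}(b) and \ref{lem:dual} therefore give a polynomial reflection $\omega^{\lambda+k}\to(B_k,|\cdot|)$. By Corollary \ref{cor:slow}, there is one polynomial $P(y)=(y+c)^{2a}$ with
\begin{equation}\label{eq:coarse}
\ell_k(P(y))\ge P(F_{\lambda+k}(y))\qquad(0\le k\le d,\ y\in\nn).
\end{equation}

\subsubsection*{Second step: stages}
Let $k\ge1$. Start with the singleton whose point has its first $k$ entries equal to $m$ and its other entries $0$. Then run $km$ stages $(i,v)$, where $i=1,\dots,k$ and, for each $i$, $v=m-1,\dots,0$.

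In stage $(i,v)$, take a bad sequence in $B_{k-1}$ and exchange the coordinates $i$ and $k$. Then add $v$ to coordinate $i$, and $m$ to each of the other first $k$ coordinates. The resulting sets $X$ lie in $B_k$ and have $\mu(X)_i=v$. Every set $X'$ chosen before this stage has $\mu(X')_i>v$. So the whole sequence is bad.

Say that the \emph{slack} is $s$ when the norm currently allowed is $m+s$. At the first stage the slack is $g(m)-m\ge1$. Since $g^t(m+s)\ge m+g^t(s)$, a stage that starts with slack $s$ can be given length $\ell_{k-1}(s)\ge1$, and the slack grows by at least this length. Iterating \eqref{eq:coarse}, we obtain:
\begin{equation}\label{eq:stages}
\text{if $r\ge1$ stages remain and the slack is at least $P(y)$, then }\ell_k(m)\ge P(F^r_{\lambda+k-1}(y)).
\end{equation}

\subsubsection*{Third step: counting}
Let $y=\lfloor(\log m)^{1/(3a)}\rfloor$. For large $m$ we have $P(y)\le\log m-1$ and $F_{\lambda+k-1}(y)\ge F_3(y)\ge dm$. By \eqref{eq:coarse}, a stage that starts with slack at least $\log m-1$ ends with slack at least $P(dm)$.

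For every $g$, the slack is therefore at least $P(dm)$ after $\lceil\log m\rceil-1$ stages. Now \eqref{eq:stages} with $k=d$ and $r=dm-\lceil\log m\rceil+1$ gives the first bound.

If $g(x)\ge2x$, the initial slack is at least $m$, so one stage suffices. Taking $r=km-1$ gives
\begin{equation}\label{eq:two}
\ell_k(m)\ge P(F_{\lambda+k}(km-2)),
\end{equation}
which contains the second bound.

If $g(x)\ge4x$ and $k=d$, the initial slack is at least $3m$. By \eqref{eq:two}, the first stage has length at least
\[
\ell_{d-1}(3m)\ge P\bigl(F_{\beta_d-1}(3(d-1)m-2)\bigr)\ge P\bigl(F_{\beta_d-1}(dm-1)\bigr).
\]
Then \eqref{eq:stages} with $r=dm-1$ gives $\ell_d(m)\ge F^{dm}_{\beta_d-1}(dm-1)=F_{\beta_d}(dm-1)$.
\end{proof}

\section{Upper bound for minoring ordering}\label{sec:uppmin}

We keep the notation $\lambda$, $\mu$ and $B_0$ from the last proof.

\begin{lemma}\label{lem:gcd}
Prescribe the values of $j$ coordinates of $\mu(X)$. The nonempty sets $X\in\SM(\nn^d)$ with these values reflect, without increasing $\|\cdot\|$, into a simple nwqo of degree $\beta_d-j$ that depends only on $d$ and $j$.
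\end{lemma}

\begin{proof}
The map $X\mapsto(\mu(X),X-\mu(X))$ is a reflection into $\nn^d\times B_0$, because inequalities between points can be added. The prescribed coordinates of $\mu(X)$ may be dropped.

A set $Y\in B_0$ has, for each $i$, a point with $i$-th entry $0$. So every member of $Y^*$ has at least two finite coordinates. By Lemma \ref{lem:dual}, $B_0\hri M:=\prod_{|I|\ge2}\HH(\nn^{|I|})$, where $I$ ranges over subsets of $\{1,\dots,d\}$. As $\deg M=\lambda$, we can take $\nn^{d-j}\times M$.
\end{proof}

\begin{theorem}\label{thm:uppmin}
For large $n$ and every $g$, we have $L^*_{\SM(\nn^d),g}(n)<F_{\beta_d}(d\,g(n))$.
\end{theorem}

\begin{proof}
Let $m=g(n)$, and let $X_0,X_1,\dots$ be a controlled bad sequence of length $l$. The empty set is the greatest element, so only $X_0$ can be empty. Every point of $X_1$ lies below $\mathbf m=(m,\dots,m)$. Hence $\mu(X_t)\ngeq\mathbf m$ for $t\ge2$, which means that $\mu(X_t)_i=v$ for one of the $dm$ pairs $(i,v)$ with $v<m$.

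By Lemma \ref{lem:gcd}, these sets reflect into a sum $A$ of size $O(m)$ with $o(A)=\omega^{\beta_d-1}dm$. Proposition \ref{prop:upper} with $z=O(g(m))$ and Lemma \ref{lem:base}(a) give a constant $c$ such that, for large $n$,
\[
l<F^{dm}_{\beta_d-1}(F_c(m))\le F^{dm+1}_{\beta_d-1}(dm)=F_{\beta_d}(dm).\qedhere
\]
\end{proof}

The next result shows that Theorem \ref{thm:main} needs some growth condition on $g$.

\begin{prop}\label{prop:succ}
Let $g(x)=x+1$. For every fixed $j$ and large $n$, we have $L^*_{\SM(\nn^d),g}(n)<F_{\beta_d}(d\,g(n)-j)$.
\end{prop}

\begin{proof}
Let $m=n+1$ and $T=L^*_{\SM(\nn^d),g}(j)$. Take a controlled bad sequence of length $l>T+2$. If all entries in $X_0,\dots,X_T$ were at least $n-j$, then subtracting $n-j$ would give a $(g,j)$-controlled bad sequence of length $T+1$. So one of these sets contains a point $p$ with an entry below $n-j$, say $p_1$. Also $\|p\|\le n+T$.

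For $t\ge T+2$, the vector $\mu=\mu(X_t)$ lies above neither $p$ nor $\mathbf m$. The conditions $\mu_1<p_1$, and $\mu_i<m$ for some $i\ge2$, cover fewer than $dm-j$ hyperplanes. Outside these hyperplanes we have $\mu_1<m$ and $\mu_i<p_i$ for some $i\ge2$. This prescribes two coordinates in one of $O(n^2)$ ways.

The tail of the sequence thus reflects into a sum $A$ of size $O(n^2)$ with $o(A)<\omega^{\beta_d-1}(dm-j)$. As before, $l<F^{dm-j}_{\beta_d-1}(F_c(n))\le F_{\beta_d}(dm-j)$.
\end{proof}

\section{Complexity classification}\label{sec:class}

The tools above apply to all powerset nwqos. Let $\beta(A)$ be the largest degree of a cell of $A^\sharp$.

\begin{theorem}\label{thm:general}
Every powerset nwqo $A$ has maximal order type $\bigoplus_{q\in Q(A^\sharp)}\omega^{\gamma(q)}$. If $\beta=\beta(A)\ge\omega$, there is a constant $c$ such that, for every $g$ and large $n$,
\[
F_\beta(\lfloor n^{1/c}\rfloor)\le L^*_{A,g}(n)\le F^c_\beta(n).
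\]
If $A$ has depth at most $1$, the same bounds hold for $L_{A,g}$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:cells}(c) gives $A\hri A^\sharp\hri A':=\sum_qM_q$. By Lemma \ref{lem:der} and induction, the tree of bad sequences over $A'$ has rank at most $o(A')=\bigoplus_q\omega^{\gamma(q)}$. If there are $r$ cells, Proposition \ref{prop:upper} gives $L^*_{A,g}(n)\le F_\beta^r(F_c(n))\le F_\beta^{r+1}(n)$ for large $n$.

Conversely, by Lemma \ref{lem:cells}(a) there is a linear extension of $Q(A^\sharp)$ along which the degrees do not increase. Concatenate the reflections of Lemma \ref{lem:codes}(a) in this order. Since $\pi$ is monotone, this gives a reflection from the ordinal $o(A')$ to $A^\sharp$, and hence to $A$.

Finally, a cell of degree $\beta$ gives a polynomial reflection $\omega^\beta\to(A,\|\cdot\|)$, and Corollary \ref{cor:slow} yields the lower bound. At depth at most $1$, this reflection is polynomial for $|\cdot|$ as well.
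\end{proof}

Let $\fastf_\alpha$ denote the usual fast-growing function classes \cite{Beyond}. They increase with $\alpha$ and are closed under composition, and $\fastf_2$ consists of the elementary functions. The function $F_{\suc,\beta}$ belongs to $\fastf_\beta$, and it is not eventually bounded by any member of $\fastf_\alpha$ with $\alpha<\beta$. We say that a function has \emph{level} $\beta$ if it is eventually bounded by a member of $\fastf_\beta$, but by no member of a smaller class.

\begin{corollary}\label{cor:level}
Let $g$ be primitive recursive and let $\beta(A)\ge\omega$. Then $L^*_{A,g}$ has level $\beta(A)$. So does $L_{A,g}$, provided that $A$ has depth at most $1$ or that $g$ exceeds a certain elementary function depending on $A$.

In particular, for every $k\ge1$ and every primitive recursive $g$, the function $L_{\SM(\nn^d)^k,g}$ has level $\bigoplus_{i=1}^d\omega^{i-1}k\binom di$.
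\end{corollary}

\begin{proof}
Lemma \ref{lem:base}, applied over the successor function, gives $F_{\suc,\beta}(x)\le F_\beta(x)\le F_{\suc,\beta}(x+c_g)$ for some $c_g$ depending on $g$. With Theorem \ref{thm:general}, this proves the claims for $L^*$ and for depth at most $1$.

For any depth, choose an elementary control function $E$ with $|x|\le E(\|x\|)$ on $A$. If $g\ge E$, then $E(n+t)\le g^t(E(n))$, and so $L_{A,g}(E(n))\ge L^*_{A,\suc}(n)$. The last claim follows from Example \ref{ex:cells}.
\end{proof}

\begin{example}
The levels of $\SM(\nn^2)$ and $\SM(\nn^3)$ are $\omega+2$ and $\omega^2+\omega\cdot3+3$. For $A=\SM(\SM(\nn^2))$ we have $A^\sharp=\HH(\HH((\omega+2)^2))$. The inner powerset has six cells, of degrees $\omega+4,2,1,1,0,0$. Hence $\beta(A)=\omega^{\omega+4}+\omega+2$.
\end{example}

\section{Applications}\label{sec:app}

A finite set $X\subseteq\nn^d$ generates a monomial ideal $I_X$ in $d$ variables over a field, and $X\le Y$ in $\SM(\nn^d)$ means $I_X\supseteq I_Y$. By Maclagan's theorem \cite{Mac}, a sequence of monomial ideals in which none is contained in an earlier one must be finite. We obtain the following quantitative form, which includes the extension to all $d$ that was expected in \cite{AW}.

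\begin{prop}
Let $F=F_{\suc,\beta_d}$.
\begin{enumerate}
\item[(a)] Let $M(n)$ be the greatest length of such a sequence whose $t$-th ideal is generated in total degree at most $n+t$. Then $F(\lfloor n^{1/c}\rfloor)\le M(n)<F(dn+d)$ for a constant $c$ and large $n$.
\item[(b)] There is a polynomial $p$ such that, for every $n$, there are $F(n)$ pairwise incomparable monomial ideals $I_0,I_1,\dots$ with $I_t$ generated in degree at most $p(n+t)$. For any polynomial $p$, the size of such antichains is bounded by a function in $\fastf_{\beta_d}$.
\end{enumerate}
\end{prop}

\begin{proof}
The upper bounds follow from Theorem \ref{thm:uppmin} and Corollary \ref{cor:level}; in (b) we take $g(x)=Cx+1$ for a large constant $C$. For the lower bound in (a), apply Corollary \ref{cor:slow} to the polynomial reflection $\omega^{\beta_d}\to\SM(\nn^d)$, using the norm $d\|X\|$.

For (b), apply Corollary \ref{cor:slow} to the ordinal $\omega^{\beta_d}$ with the norm $W$. This gives a descending sequence $(\alpha_t)$ of length $F(n)$ with $W\alpha_t\le P(n)+t$. The cell of degree $\beta_d$ in $\HH((\omega+1)^d)$ has a code in the sense of Appendix \ref{app:codes}. By Lemma \ref{lem:seq}, the elements $Z_t=x(\alpha_0\cdots\alpha_t)$ form an antichain with norms polynomial in $n+t$. Take the ideals generated by the sets $(Z_t)_*$.
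\end{proof}

\section{Conclusion}

The minoring ordering on finite subsets of $\nn^d$ has level exactly $\beta_d$, so neither end of the interval stated in \cite{Bal} is attained. When $g(x)\ge3dx$, the length functions of both orderings lie between consecutive values of a fast-growing function.

Two points remain open for nested powersets. We have found the index but not the precise argument. Also, when cardinalities count towards the norm, our lower bound needs $g$ to exceed a fixed elementary function.

\appendix

\section{Proof of Lemma \ref{lem:base}}\label{app:base}

Every primitive recursive function is bounded on positive arguments by some $F_{\suc,j}\le F_j$. Also $F_{j+1}(x)\ge F_j(F_j(x))$ for $x\ge1$. This proves (a).

For (b), induction on $j$ gives $F_{h,j}\le F_{c+j}$ on positive arguments, which settles the case of finite $\gamma$. Next,
\[
F_{h,\omega}(x)+c=F_{h,x+1}(x)+c\le F_{c+x+1}(x+c)=F_\omega(x+c).
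\]
If the claim holds for some $\gamma\ge\omega$, iterating it gives $F_{h,\gamma+1}(x)+c\le F_\gamma^{x+1}(x+c)\le F_{\gamma+1}(x+c)$. For a limit $\lambda>\omega$ we have $\lambda[x]\ge\omega$, and so $F_{h,\lambda}(x)+c\le F_{\lambda[x]}(x+c)\le F_\lambda(x+c)$.\qed

\section{Proof of Lemma \ref{lem:der}}\label{app:der}

For a simple $M$ and $x\in M$, we construct a sum $\partial_xM$ of simple nwqos with $M/x\hri\partial_xM$. Each summand will have smaller degree than $M$ and no greater depth.
\begin{itemize}
\item For $\nn$, take $x$ copies of $\one$.
\item For a product $M_1\times\dots\times M_r$ with $r\ge0$, every $y$ in the residual has $y_i\in M_i/x_i$ for some $i$. Take $\sum_i\bigl(\partial_{x_i}M_i\times\prod_{j\ne i}M_j\bigr)$ and distribute. The degrees drop because $\oplus$ is strictly monotone.
\item For $\HH(M)$, we have $\HH(M)/X=\bigcup_{x\in X}\HH(M/x)$. If $\partial_xM=\sum_jM_j$, then $\HH(M/x)\hri\prod_j\HH(M_j)$. Replace each factor $\HH(\one)$ by $\one+\one$ and distribute. Every resulting summand has degree $\bigoplus_{M_j\ne\one}\omega^{(\deg M_j)^-}<\omega^{(\deg M)^-}$.
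\end{itemize}
We obtain $A'$ by replacing the summand $M$ of $A$ that contains $x$ by $\partial_xM$. Then $o(A')<o(A)$.

For fixed $\ell$, the cardinalities of the sets occurring in $x$ are bounded by an elementary function of $z$. The recursion has at most $2\ell+2$ levels. At each level the size is at most exponential in $z$, these cardinalities and the sizes from the level below. The final size is therefore elementary in $z$.\qed

\section{Proof of Lemma \ref{lem:codes}}\label{app:codes}

All expressions in this appendix are free of $\SM$. To encode an ordinal as a set, we must keep the element that encodes one term from lying below the elements that encode larger terms. We therefore prove a stronger statement, in which encodings have two extra parameters that move them away from elements already used.

\subsection{Generic elements}

Let $\tau_t$ add $t$ to every natural entry of an element. It is an order embedding, it preserves cells, and it increases $\|\cdot\|$ by at most $t$. Call $x$ \emph{generic} if, for every $t$ and every $y$ of positive degree, $\tau_tx\le y$ implies $t\le\|y\|$.

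Natural numbers are generic. So are elements of degree $0$, because only elements of degree $0$ lie above them. Genericity is preserved by $\tau_t$, by pairing, and by inclusion in a sum. For powersets we have the following.

\begin{lemma}\label{lem:generic}
Let $X\in\HH(A)$ and $D=\pi(X)$. If $X$ contains a generic element of $C_q$ for every $q\in U(D)$, then $X$ is generic.
\end{lemma}

\begin{proof}
Let $\tau_tX\le Y$, where $D'=\pi(Y)$ has positive degree. Choose $q\in U(D')\subseteq U(D)$, a generic $x\in X\cap C_q$, and $y\in Y$ with $\tau_tx\le y$. Then $q\le\pi(y)$, so $\pi(y)\notin D'$. Hence $y$ has positive degree, and $t\le\|y\|\le\|Y\|$.
\end{proof}

\subsection{Codes}

\begin{definition}
Let $\gamma\ge1$ and write $\gamma^-=\eta+\theta$. We require that $\eta$ is $0$ or, if $\gamma$ is infinite, possibly the leading term $\omega^{\delta}$ of $\gamma$. We also require that $\theta>0$ unless $\gamma=1$.

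A \emph{code of degree $\gamma$} in a set $C$ is a map $e:\omega^\theta\times\omega^\eta\times\nn\times\nn\to C$, together with a polynomial $p$ with natural coefficients, such that
\begin{enumerate}
\item[(C0)] $\|e(\xi,\zeta,s,t)\|\le s+t+p(W\xi+W\zeta)$,
\end{enumerate}
and such that $e(\xi,\zeta,s,t)\le e(\xi',\zeta',s',t')$ implies
\begin{enumerate}
\item[(C1)] $\xi\le\xi'$ and $t\le\|e(\xi',\zeta',s',t')\|$;
\item[(C2)] if $\xi=\xi'$ and $t=t'$, then $\zeta\le\zeta'$ and $s\le s'+p(W\xi'+W\zeta')$.
\end{enumerate}
\end{definition}

By \eqref{eq:div}, a code of degree $\gamma$ yields a polynomial reflection $\omega^\gamma\to C$, namely
\begin{equation}\label{eq:plain}
\omega\cdot(\omega^\eta\xi+\zeta)+j\ \mapsto\ e\bigl(\xi,\ \zeta,\ j\,(p(W\xi+W\zeta)+1),\ 0\bigr).
\end{equation}

\begin{lemma}\label{lem:seq}
Let $e$ be a code of degree $\gamma$. To each nonempty non-increasing sequence $\sigma=\alpha_1\cdots\alpha_l$ below $\omega^{\gamma^-}$ one can assign a value $x(\sigma)=e(\xi_l,\zeta_l,s_l,t_l)$, where $\alpha_l=\omega^\eta\xi_l+\zeta_l$, such that:
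\begin{enumerate}
\item[(a)] $\|x(\sigma)\|$ is bounded by a polynomial in $l+\max_jW\alpha_j$;
\item[(b)] $x(\sigma)\nleq x(\sigma')$ if $\sigma'$ is a proper nonempty prefix of $\sigma$;
\item[(c)] $x(\sigma\alpha)\nleq x(\sigma\sigma')$ if the entries of $\sigma'$ are at most $\alpha$ and its last entry is less than $\alpha$. Here $\sigma$ may be empty.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\alpha_j=\omega^\eta\xi_j+\zeta_j$ and $x_j=x(\alpha_1\cdots\alpha_j)$. Put $s_1=t_1=0$ and
\[
s_{j+1}=s_j+p(W\xi_j+W\zeta_j)+1,\qquad
t_{j+1}=\begin{cases}t_j&\text{if }\xi_{j+1}=\xi_j,\\ 1+\max_{i\le j}\|x_i\|&\text{otherwise.}\end{cases}
\]
By (C0), each step raises the largest norm so far by at most $s_{l+1}$. This gives (a).

Let $i<j$. If $\xi_i=\xi_j$, then $t_i=t_j$ and $s_j\ge s_{i+1}$, so $x_j\nleq x_i$ by (C2). Otherwise $t_j>\|x_i\|$, and (C1) applies. This gives (b).

For (c), if the last entry of $\sigma'$ has a smaller $\xi$-part than $\alpha$, use (C1). Otherwise all entries of $\sigma'$ have the same $\xi$-part as $\alpha$. The two values then share $\xi$ and $t$, and the second has the smaller $\zeta$, so (C2) applies.
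\end{proof}

\begin{lemma}\label{lem:split}
There is a polynomial reflection from $\omega^{\gamma\oplus\gamma'}$ to the cartesian product $\omega^\gamma\times\omega^{\gamma'}$.
\end{lemma}

\begin{proof}
We use induction on the number of terms of $\gamma\oplus\gamma'$; the case of no terms is trivial. By symmetry, suppose that the leading term $\kappa$ comes from $\gamma=\kappa+\gamma_0$. Write the argument as $\omega^\kappa\xi+\zeta$ with $\xi<\omega^{\gamma_0\oplus\gamma'}$ and $\zeta<\omega^\kappa$. If $\xi$ is mapped to $(\xi_1,\xi_2)$, map the argument to $(\omega^\kappa\xi_1+\zeta,\xi_2)$.

An inequality between two images gives $\xi\le\xi'$, and it gives $\zeta\le\zeta'$ when $\xi=\xi'$. The norm bound follows from \eqref{eq:div}.
\end{proof}

\subsection{Construction of codes}

We prove by induction on the expression that \emph{for every cell $q$ of positive degree there is a code of degree $\gamma(q)$ in $C_q$ whose values are generic}. The third step also produces a code of degree $\gamma_U$ in $\HH(C_U)$. By \eqref{eq:plain} this proves Lemma \ref{lem:codes}, since cells of degree $0$ are nonempty.

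\subsubsection*{First step: chains, sums and products}
For the cell $\nn$, take $e(0,0,s,t)=s+t$. Sums need no argument.

Consider a cell $C_1\times C_2$ whose factors have degrees $\gamma_1,\gamma_2$. By symmetry assume $\gamma_1\le\gamma_2$, so that $\gamma_2>0$. Let $e_2$ be a code in $C_2$ with parameters $\eta,\theta$, and let $r_1:\omega^{\gamma_1}\to C_1$ be a polynomial reflection, both with generic values. The leading term of $\gamma_1\oplus\gamma_2$ is that of $\gamma_2$, so $(\gamma_1\oplus\gamma_2)^-=\eta+(\gamma_1\oplus\theta)$. Split $\xi<\omega^{\gamma_1\oplus\theta}$ into $(\xi_1,\xi_2)$ by Lemma \ref{lem:split}, and put
\[
e(\xi,\zeta,s,t)=\bigl(r_1(\xi_1),\ e_2(\xi_2,\zeta,s,t)\bigr).
\]
An inequality between two values gives $\xi_1\le\xi_1'$ and $\xi_2\le\xi_2'$, and hence $\xi\le\xi'$. The other conditions are inherited from $e_2$.

\subsubsection*{Second step: subsets of one cell}
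Let $e$ be a code in $C_q$ with generic values and parameters $\eta,\theta$. Put $\kappa=\omega^{\gamma(q)^-}=\omega^{\eta+\theta}$. Let $\xi<\omega^{\kappa^-}$ have the exponents $\alpha_1\ge\dots\ge\alpha_l$, and put $\tilde\alpha_j=\omega^\eta+\alpha_j$. If $l>0$, then $\gamma(q)\ge2$, so $\theta>0$ and $\tilde\alpha_j<\kappa$. Define
\[
f_q(\xi,s)=\{e(0,0,0,s)\}\cup\{x(\tilde\alpha_1\cdots\tilde\alpha_j):1\le j\le l\}.
\]
Then $\|f_q(\xi,s)\|\le s+p'(W\xi)$ for a polynomial $p'$. We claim that
\begin{equation}\label{eq:f}
f_q(\xi,s)\le f_q(\xi',s')\quad\text{implies}\quad\xi\le\xi'\ \text{ and }\ s\le\|f_q(\xi',s')\|.
\end{equation}
The bound on $s$ is (C1), applied to $e(0,0,0,s)$. Suppose that $\xi>\xi'$, and let $j$ be the first place where their lists of exponents differ. The element $x(\tilde\alpha_1\cdots\tilde\alpha_j)$ is not below $e(0,0,0,s')$, by (C1) and $\tilde\alpha_j\ge\omega^\eta$. By Lemma \ref{lem:seq}(b) and (c), it is not below any other member of $f_q(\xi',s')$. This proves \eqref{eq:f}.

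\subsubsection*{Third step: subsets of several cells}
By induction on $|U|$, we construct a code $e_U$ of degree $\gamma_U$ in $\HH(C_U)$. Each of its values will consist of generic elements and will meet every $C_q$ with $q\in U$.

If $U=\{q\}$, take $\eta=0$, $\theta=\kappa^-$ and $e_U(\xi,0,s,t)=f_q(\xi,s+t)$. This is a code by \eqref{eq:f} and the norm bound on $f_q$.

Otherwise, choose $q\in U$ minimal among the cells of largest degree. By Lemma \ref{lem:cells}(a), $q$ is minimal in $U$. Let $U'=U\setminus\{q\}$, and let $Z:\omega^{\gamma_{U'}}\to\HH(C_{U'})$ be the reflection obtained from $e_{U'}$ by \eqref{eq:plain}. The leading term of $\gamma_U$ is $\kappa=\omega^{\gamma(q)^-}$, so we may take $\eta=\kappa^-$ and $\theta=\gamma_{U'}$. Put
\[
e_U(\xi,\zeta,s,t)=Z(\xi)\ \cup\ \tau_{t+\|Z(\xi)\|+1}\,f_q(\zeta,s).
\]
Condition (C0) is clear. Suppose that $e_U(\xi,\zeta,s,t)\le e_U(\xi',\zeta',s',t')$. No element of $C_{U'}$ lies below an element of $C_q$. Hence $Z(\xi)\le Z(\xi')$ and $\xi\le\xi'$. The members of $f_q(\zeta,s)$ are generic and all elements of $C_U$ have positive degree, which gives the bound on $t$ in (C1).

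If $\xi=\xi'$ and $t=t'$, genericity also shows that no translated element lies below a member of $Z(\xi)$. Thus $f_q(\zeta,s)\le f_q(\zeta',s')$, and (C2) follows from \eqref{eq:f}.

\subsubsection*{Fourth step: cells of a powerset}
Let $D$ be a cell of $\HH(A)$ of positive degree. Fix one element from each cell in $D$, and add these elements to every value of $e_{U(D)}$. The resulting sets lie in $C_D$, and they are generic by Lemma \ref{lem:generic}.

No added element lies above an element of $C_{U(D)}$. So an inequality between the enlarged sets implies the same inequality between the original ones, while norms grow by at most a constant. We obtain a code of degree $\gamma(D)$ in $C_D$, which completes the induction.\qed

\end{document}
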